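# A short proof of the lifespan theorem for the parametric Willmore flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmurella and Rivière proved that the parametric Willmore flow exists for a time of order $R^4$, and that its conformal class does not degenerate during that time, if the initial curvature is small in $L^2$ on balls of radius $R$ of the uniformizing metric. We give a short proof of a slightly stronger statement. All flow estimates are made for the normal flow, and the parametrization is changed only at the end. A single Gronwall inequality for the distortion of the metric gives both the lifespan and the control of the conformal class. No earlier lifespan or $\varepsilon$-regularity theorem is used.

## 1. The theorem

Let $\Sigma$ be a closed connected oriented surface. For an immersion of $\Sigma$ into $\mathbb R^m$, let $g$, $\mu$ and $A$ be the induced metric, the area measure and the second fundamental form. Put $H=\frac12\operatorname{tr}A$ and $A^\circ=A-gH$. On normal-valued tensors, $\nabla$ and $\Delta$ refer to the normal connection. The Willmore energy and its negative $L^2$-gradient are
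$$W=\int|H|^2d\mu=\frac14\int|A|^2d\mu+\pi\chi(\Sigma),\qquad V=-\Delta H-\langle A^\circ_{ij},H\rangle A^\circ_{ij}.$$

Write $g=e^{2\alpha}h$, where $h$ is *normalized*: it has curvature $\pm1$, or it is flat of area $1$. In positive genus, $\operatorname{sys}(h)$ is the length of its shortest closed geodesic. In a complex coordinate with $h=e^{2\nu}|dz|^2$, and for a vector field $U=u\,\partial_{\bar z}+\bar u\,\partial_z$, set
$$q_h=\tfrac12e^{-2\alpha}\langle V,A(\partial_z,\partial_z)\rangle\,dz^2,\qquad D_hU=\tfrac12(\mathcal L_Uh)^{2,0}=\tfrac12e^{2\nu}\,\partial_zu\,dz^2 .$$
Let $P_h$ be the $L^2(h)$-orthogonal projection onto the holomorphic quadratic differentials. The *parametric Willmore flow* of [PR] is the following system for a family of immersions $\Phi_t$:
$$\partial_t\Phi=V+d\Phi(U),\qquad D_hU=2(I-P_h)q_h,\qquad \partial_th=-4\big(P_hq_h+\overline{P_hq_h}\big).\tag{1}$$

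In [PR], $V$ is called $\delta\vec W$ and is written in divergence form, and $q_h$ is $\delta\vec W\cdot\vec{\mathcal H}^0$. The last equation is printed there as $\partial_th=-4\Re(P_hq_h)$. What is derived there is $(\partial_th)^{2,0}=-4P_hq_h$, so $\Re\phi$ has to be read as $\phi+\bar\phi$. This constant is forced by the first two equations; see (12) below.

**Theorem 1.** *Let $\Phi_0:\Sigma\to\mathbb R^m$ be a smooth immersion with metric $g_0=e^{2\alpha_0}h_0$. Put*
$$a=\|\alpha_0\|_\infty,\qquad E=\int|A_0|^2d\mu_0=4W(\Phi_0)-4\pi\chi(\Sigma).$$
*There are $\beta>0$, $c\in(0,1]$ and $C_*>0$, depending only on $m$ and $E$, with the following property. If $R>0$ and*
$$\sup_{x\in\Sigma}\int_{B^{h_0}_{R/2}(x)}|A_0|^2d\mu_0\le\beta,\tag{2}$$
*then (1) has a smooth solution on $\Sigma\times[0,ce^{-4a}R^4]$ starting at $\Phi_0$. In positive genus, $l_*(t)=\operatorname{sys}(h_t)$ satisfies on this interval*
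$$l_*(t)\ \ge\ \frac{l_*(0)}{1+C_*\,(1+l_*(0)^{-2})\,e^{2a}\sqrt t}\,.\tag{3}$$

**This contains Theorem 1 of [PR].** That theorem provides constants $\beta,\sigma,\Lambda>0$ depending on the topology, $m$, $W(\Phi_0)$, $l_*(0)$ and $a$. It assumes $R<\sigma$, $T\le\Lambda R^4$ and $\sup_x\int\chi_{R,x}|A_0|^2d\mu_0\le\beta$, where the cutoff $\chi_{R,x}\ge0$ equals $1$ on $B^{h_0}_{R/2}(x)$. It concludes that a smooth solution exists on $[0,T]$ and that, in positive genus,
$$l_*(t)\ge l,\qquad\text{where}\quad l\exp(C_0l^{30})=l_*(0),\quad C_0=C_0(\Sigma,m).$$

Its hypothesis implies (2). Take $\Lambda=ce^{-4a}$, so that $e^{2a}\sqrt t\le R^2$. On the sphere any $\sigma$ will do. In positive genus, fix any $C_0>0$ and define $\sigma$ by $C_*(1+l_*(0)^{-2})\sigma^2=C_0l^{30}$. Then (3) gives $l_*(t)\ge l_*(0)/(1+C_0l^{30})\ge l$.

### Previous work

Kuwert and Schätzle [KS] proved a quartic lifespan bound for the normal flow $\partial_tf=V$ when the curvature is small in *ambient* balls. Their constants depend only on $m$, and their proof uses localized integral estimates of all orders.

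The only proof of the parametric theorem that we know is the one in [PR]. It works in the conformal gauge, so it has to estimate $U$, $\alpha$ and $h$ together. This requires Green function bounds and an $L^1$ inverse of $D_h$ on degenerating surfaces, collar analysis, moving frames, Lorentz spaces, a long local energy inequality and an iteration in time.

Blatt and Schlierf [BS] recently obtained lifespan bounds by maximal regularity. They treat the Dirichlet problem in $\mathbb R^3$ and assume Hölder control of the normal, which (2) does not provide.

### What is new

We assume provisionally that $|A|\le\delta t^{-1/4}$ along the normal flow. Global energy estimates, without cutoffs, then control all derivatives of $A$ (§3). The resulting bound $|\partial_tg|\le C\delta/t$ is not integrable at $t=0$. The main observation is that the distortion of $g_t$ relative to $g_0$ is nevertheless $O(\sqrt t)$ in an integral sense; this is (10).

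That estimate is used twice:

* It allows a time-independent Lipschitz cutoff on $\Sigma$, with which the provisional bound improves itself (§4).
* It gives (3) by a length–area argument (§6).

Passing to (1) then needs no estimate (§5). In particular, the bounds on $U$ and $\alpha_t$, which are intermediate steps in [PR], are neither needed nor reproved. As by-products, the lifespan does not depend on $l_*(0)$, and $\beta$ depends on neither $l_*(0)$ nor $a$.

## 2. Standard tools

Besides uniformization and linear elliptic theory on closed surfaces, we use the following four facts. Norms are taken in the induced metric.

**(a) Local existence.** Every smooth immersion $f_0$ of $\Sigma$ is the initial value of a unique maximal smooth solution of $\partial_tf=V$ on an interval $[0,T_{\max})$. This is standard quasilinear parabolic theory (see [KS]). It gives no lower bound on $T_{\max}>0$.

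**(b) Interpolation** [H, §12]. For a tensor $S$ and $0\le j\le n$, $n\ge1$,
$$\|\nabla^jS\|_2\le C\|S\|_2^{1-j/n}\|\nabla^nS\|_2^{j/n},\qquad \|\nabla^jS\|_{2n/j}\le C\|S\|_\infty^{1-j/n}\|\nabla^nS\|_2^{j/n}.\tag{4}$$
The proofs use only integration by parts and Hölder's inequality. They apply to normal-valued tensors, and $C$ does not depend on the metric or the connection. By Hölder's inequality, if $j_1+\dots+j_p=2n$ and all $j_i\le n$, then
$$\int|\nabla^{j_1}A|\cdots|\nabla^{j_p}A|\,d\mu\le C\|A\|_\infty^{p-2}\|\nabla^nA\|_2^2 .\tag{5}$$

**(c) Morrey's inequality at the curvature scale.** If $|A|\le1/r$, every Lipschitz function $u$ satisfies
$$\|u\|_\infty\le C\big(r^{-1}\|u\|_2+r^{1/2}\|\nabla u\|_4\big).\tag{6}$$
This follows from the usual local graph representation (cf. [L]). Let $\Pi$ be the orthogonal projection onto the tangent plane at $x$. Parallel unit tangent vectors turn in $\mathbb R^m$ at rate at most $1/r$, so $|d(\Pi\circ f)X|\ge|X|/2$ on $B_{r/2}(x)$. Lifting rays gives a right inverse of $\Pi\circ f$ on the disc of radius $r/4$ about $\Pi f(x)$. It stretches lengths by a factor between $1$ and $2$. The Euclidean Morrey inequality on this disc bounds $|u(x)|$ as in (6).

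**(d) Evolution equations** (cf. [KS]). We write $*$ for universal contractions. We write $Q^j_p$ for a universal linear combination of terms $\nabla^{j_1}A*\dots*\nabla^{j_p}A$ with $j_1+\dots+j_p=j$. Under any normal velocity $N$,
$$\partial_tg=-2\langle N,A\rangle,\qquad \partial_t^\perp A=\nabla^2N+A*A*N,\qquad [\partial_t^\perp,\nabla]S=(A*\nabla N+\nabla A*N)*S .$$
The product rule therefore gives
$$\partial_t(|A|^2d\mu)=(\operatorname{div}J+\langle Z,N\rangle)\,d\mu,\qquad J_i=2\langle A_{ij},\nabla_jN\rangle-2\langle\nabla_jA_{ji},N\rangle,$$
where the normal field $Z$ does not depend on $N$. Integrating shows that $Z$ is the gradient of $\int|A|^2d\mu$, that is, $Z=-4V$. Along the normal flow we thus have
$$\partial_t(|A|^2d\mu)=(\operatorname{div}J-4|V|^2)\,d\mu,\qquad |J|\le C\big(|A||\nabla V|+|\nabla A||V|\big).\tag{7}$$

By the Gauss and Ricci equations, commuting two derivatives of $S$ produces $A*A*S$. The Codazzi equation then gives $2\nabla^2H=\Delta A+Q_3^0$. Since $V=-\Delta H+Q^0_3$, induction on $k$ yields
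$$\partial_t^\perp\nabla^kA=-\tfrac12(\nabla^*)^2\nabla^{k+2}A+Q_3^{k+2}+Q_5^k,\tag{8}$$
where $\nabla^*$ is the formal adjoint of $\nabla$.

## 3. Smoothing under a curvature bound

From now on $f_t$ is the normal flow with $f_0=\Phi_0$. By (7), $\|A\|_2^2\le E$ at all times. Constants $C$ depend only on $m$, $E$ and the order of differentiation.

The next lemma uses time-weighted energy estimates of a kind familiar for fourth-order flows [KS, S].

**Lemma 2.** *Let $T\le T_{\max}$ be finite, and suppose $|A|\le t^{-1/4}$ on $(0,T)$. Then $T<T_{\max}$. For $0<t<T$, $k\ge0$ and $2\le p\le\infty$,*
$$\|\nabla^kA\|_p\le Ct^{-\frac{k+1}4+\frac1{2p}},\qquad \|\nabla^kV\|_p\le Ct^{-\frac{k+3}4+\frac1{2p}} .\tag{9}$$

*Proof.* Put $y_k=\|\nabla^kA\|_2^2$ and let $k\ge1$. By (8),
$$y_k'+y_{k+2}=\int(Q_3^{k+2}+Q_5^k)*\nabla^kA\,d\mu .$$
The terms coming from $\partial_tg$ have the same form and are included on the right.

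Terms containing $\nabla^{k+2}A$ are at most $C\|A\|_\infty^2\sqrt{y_ky_{k+2}}$ by Cauchy–Schwarz. By (5), the other quartic terms are at most $C\|A\|_\infty^2y_{k+1}$, and the sextic terms are at most $C\|A\|_\infty^4y_k$. Since $y_{k+1}\le C\sqrt{y_ky_{k+2}}$ by (4), we obtain
$$y_k'+\tfrac12y_{k+2}\le Cy_k/t .$$
Let $Y=t^{k/2+1}y_{k+2}$. By (4) and $y_0\le E$ we have $t^{k/2}y_k\le CY^{k/(k+2)}$. Hence
$$(t^{k/2+1}y_k)'\le CY^{k/(k+2)}-\tfrac12Y\le C .$$
Integrating from $0$ gives $y_k\le Ct^{-k/2}$, which is the bound on $\nabla^kA$ for $p=2$.

Next, (4) gives
$$\|\nabla^{k+1}A\|_4\le C\|A\|_\infty^{1/2}\,y_{2k+2}^{1/4}\le Ct^{-\frac18-\frac{k+1}4}.$$
So (6), with $u=|\nabla^kA|$ and $r=t^{1/4}$, gives the case $p=\infty$. Hölder's inequality gives the other $p$. The bounds on $V$ follow from $\nabla^kV=Q_1^{k+2}+Q_3^k$.

It remains to continue the flow, which is done in the usual way [H, §14], [KS]. On $[T/2,T)$ all covariant derivatives of $\partial_tg=-2\langle V,A\rangle$ are bounded. Integrating in time shows that the metrics $g_t$ are uniformly equivalent. Integrating $\partial_t\Gamma=g^{-1}*\nabla\partial_tg$ and its derivatives then bounds, inductively, all derivatives of the Christoffel symbols in fixed charts. By (9) and the Gauss–Weingarten equations, all covariant derivatives of the $\mathbb R^m$-valued function $V$ are bounded. Thus $\partial_tf=V$ is bounded in every $C^k$, and $f_t$ converges smoothly to an immersion as $t\to T$. By (a), the flow continues past $T$. ∎

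## 4. Distortion and lifespan

Define
$$v=|A||V|,\qquad \lambda(x,t)=\exp\int_0^tv(x,s)\,ds\ \ge1 .$$
Since $|\partial_tg(X,X)|\le2v\,g(X,X)$, we have
$$\lambda^{-2}g_0\le g_t\le\lambda^2g_0,\qquad \lambda^{-2}d\mu_0\le d\mu_t\le\lambda^2d\mu_0,\qquad \partial_t\,d\mu\le2v\,d\mu .$$

**Proposition 3.** *There are $\beta>0$ and $\tau\in(0,1]$, depending only on $m$ and $E$, with the following property. If $\rho>0$ and $\int_{B^{g_0}_\rho(x)}|A_0|^2d\mu_0\le\beta$ for all $x$, then $T_{\max}>\tau\rho^4$, and for $0\le t\le\tau\rho^4$,*
$$G(t):=\int_\Sigma(\lambda^6-1)\,d\mu_t\le C\sqrt t .\tag{10}$$

*Proof.* We use a continuity argument on a scale-invariant curvature bound, as is customary for Ricci flow. The constants $\delta,\beta,\tau\in(0,1]$ are chosen below. Let $T\le\min\{T_{\max},\tau\rho^4\}$ be maximal such that
$$|A|\le\delta t^{-1/4}\quad\text{on }(0,T).$$
Since $f_0$ is smooth, $T>0$. Lemma 2 applies, with constants independent of $\delta,\beta,\tau$, and it gives $T<T_{\max}$. In Steps 1–3, let $0<t<T$.

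*Step 1: distortion.* By (9),
$$\|v\|_\infty\le C_1\delta/t,\qquad \|v\|_1\le\|A\|_2\|V\|_2\le Ct^{-1/2},$$
with $C_1=C_1(m,E)\ge1$. Therefore
$$G'\le\int\big(6v\lambda^6+2v(\lambda^6-1)\big)d\mu=8\int v(\lambda^6-1)\,d\mu+6\int v\,d\mu\le\frac{8C_1\delta}{t}\,G+Ct^{-1/2}.$$
Fix $\delta=1/(32C_1)$. Then $(t^{-1/4}G)'\le Ct^{-3/4}$. The flow is smooth up to $t=0$, so $G(t)=O(t)$ and $t^{-1/4}G(t)\to0$ as $t\to0$. Integrating proves (10) on $[0,T)$.

In particular, for every bounded function $F\ge0$,
$$\int\lambda^6F\,d\mu\le\|F\|_1+C\sqrt t\,\|F\|_\infty .\tag{11}$$

*Step 2: the local energy stays small.* Fix $x\in\Sigma$ and take the time-independent cutoff
$$\gamma=\big(1-\operatorname{dist}_{g_0}(x,\cdot)/\rho\big)_+ .$$
It satisfies $|\nabla\gamma|_{g_t}\le\lambda/\rho$ almost everywhere. By (7) and (9), $\|J\|_1\le Ct^{-3/4}$ and $\|J\|_\infty\le Ct^{-5/4}$. So (7) and (11) give
$$\frac d{dt}\int\gamma|A|^2d\mu\le\frac1\rho\int\lambda|J|\,d\mu\le\frac C\rho\,t^{-3/4}.$$
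Since $\gamma^2\le\gamma$ and $t\le\tau\rho^4$, the function $u=\gamma|A|$ satisfies
$$\|u\|_2^2\le\beta+C\tau^{1/4}.$$

*Step 3: the curvature bound improves.* By (9) and (11), $\int\lambda^4|A|^4d\mu\le Ct^{-1/2}$. Since $\rho^{-1}\le t^{-1/4}$, it follows that
$$\|\nabla u\|_4\le\|\nabla A\|_4+\rho^{-1}\|\lambda A\|_4\le Ct^{-3/8}.$$
Apply (6) with $r=\theta t^{1/4}$, where $0<\theta\le1$. As $\gamma(x)=1$, we get
$$t^{1/4}|A|(x,t)\le C\theta^{-1}\big(\beta+\tau^{1/4}\big)^{1/2}+C\theta^{1/2}.$$
Choose $\theta$ so that the second term is at most $\delta/4$. Then choose $\beta$ and $\tau$ so that the first term is at most $\delta/4$. These choices depend only on $m$ and $E$.

*Conclusion.* Since $x$ was arbitrary, $|A|\le\frac\delta2t^{-1/4}$ on $(0,T)$. The flow is smooth beyond $T$, so the maximality of $T$ forces $T=\tau\rho^4$. By continuity, (10) also holds at $t=T$. ∎

## 5. Changing the parametrization

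This step is the classical splitting of a variation of metrics into a Lie derivative and a holomorphic quadratic differential [T].

**Lemma 4.** *Let $f_t$ be a smooth normal flow on $[0,T]$. There is a smooth family of diffeomorphisms $\psi_t$ with $\psi_0=\mathrm{id}$ such that $\Phi_t=f_t\circ\psi_t$ solves (1) on $[0,T]$.*

*Proof.* In positive genus, let $\bar g_t$ be the normalized metric conformal to $g_t$. It depends smoothly on $t$. Indeed, on the torus the conformal factor solves a Poisson equation. In higher genus the implicit function theorem applies, because the linearized curvature operator $-\Delta+2$ is invertible.

On the sphere, simply put $\bar g_t=g_t$. Here $P=0$, and the equation $D_hU=2q_h$ is unchanged if $h$ is replaced by any conformal metric.

The operator $D=D_{\bar g_t}$ is elliptic. Integration by parts shows that the kernel of $D^*$ consists of the holomorphic quadratic differentials. The kernel of $D$ consists of the conformal vector fields, so its dimension depends only on the genus. Hence the solution $X_t\perp\ker D$ of $D^*DX=2D^*q_{\bar g}$ is smooth on $\Sigma\times[0,T]$. It satisfies
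$$DX=2(I-P_{\bar g})q_{\bar g}.$$

Since $\Sigma$ is compact, the equation $\partial_t\psi_t=X_t\circ\psi_t$ with $\psi_0=\mathrm{id}$ can be solved on all of $[0,T]$. Put
$$\Phi=f\circ\psi,\qquad h=\psi^*\bar g,\qquad U=\psi^*X .$$
The first two equations of (1) hold by the chain rule and invariance under diffeomorphisms. From $\partial_tg=-2\langle V,A\rangle$ we get $(\partial_t\bar g)^{2,0}=-4q_{\bar g}$. Since $\partial_th=\psi^*(\partial_t\bar g+\mathcal L_X\bar g)$, it follows that
$$(\partial_th)^{2,0}=-4q_h+2D_hU=-4P_hq_h .\tag{12}$$
Thus $\partial_th=S+2\varphi h$ for some function $\varphi$, where $S=-4(P_hq_h+\overline{P_hq_h})$.

On the sphere $S=0$, so the conformal structure induced by $\Phi_t$ is constant. Then (1) holds with $h$ replaced by the fixed round metric $h_0$.

In positive genus, $h$ has constant curvature $\kappa\in\{0,-1\}$. The tensor $S$ is trace-free and divergence-free, so it does not contribute to the variation of the curvature. Hence
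$$0=\partial_t\kappa=-\Delta_h\varphi-2\kappa\varphi .$$
If $\kappa=-1$, this gives $\varphi=0$. If $\kappa=0$, then $\varphi$ is constant in space, and it vanishes because the area is fixed. So the third equation of (1) holds. ∎

## 6. The shortest geodesic

The next lemma is a version of Wolpert's inequality [W] with the mean dilatation in place of the maximal one. Its proof is the classical length–area method.

**Lemma 5.** *Let $h_0$ and $h$ be normalized metrics on a surface of positive genus, with $\ell_0=\operatorname{sys}(h_0)$ and $\ell=\operatorname{sys}(h)$. Let $K\ge1$ be a continuous function such that*
$$h_0(X,X)\,d\mu_h\le K\,h(X,X)\,d\mu_{h_0}\quad\text{for all tangent vectors }X.\tag{13}$$
*Put $\eta=\int(K-1)\,d\mu_{h_0}$. Then*
$$\ell_0/\ell\le1+10(1+\ell_0^{-2})\,\eta .$$

*Proof.* Note that (13) is unchanged by a conformal change of either metric.

*Genus one.* Cutting $(\Sigma,h)$ along a shortest closed geodesic gives a flat cylinder $(\mathbb R/\ell\mathbb Z)\times(0,1/\ell)$, with coordinates $(s,y)$. Each circle $y=\text{const}$ is noncontractible in $\Sigma$, so it has $h_0$-length at least $\ell_0$. By Cauchy–Schwarz and (13),
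$$\ell_0/\ell\le\int|\partial_s|_{h_0}\,d\mu_h\le\Big(\int K\,d\mu_{h_0}\Big)^{1/2}=(1+\eta)^{1/2}.$$

*Higher genus.* Let $\hat\Sigma\to\Sigma$ be the annular cover associated with a shortest closed geodesic of $h$. In suitable coordinates the lift of $h$ is $(ds^2+dy^2)/\cos^2y$, with $s\in\mathbb R/\ell\mathbb Z$ and $|y|<\pi/2$. Here $1/\cos y=\cosh d$, where $d$ is the distance to the core geodesic. Thus $b=h/\cosh^2d$ makes $\hat\Sigma$ a flat cylinder of circumference $\ell$ and height $\pi$.

In the same way, let $d_0$ be the $h_0$-distance to the core geodesic of $(\hat\Sigma,h_0)$, and put $w=1/\cosh^2d_0$. Then $b_0=wh_0$ makes $\hat\Sigma$ a flat cylinder of circumference $L\ge\ell_0$ and height $\pi$.

Each circle $y=\text{const}$ has $b_0$-length at least $L$. By Cauchy–Schwarz and (13),
$$(\pi L)^2\le\Big(\int_{\hat\Sigma}|\partial_s|_{b_0}\,d\mu_b\Big)^2\le\pi\ell\int_{\hat\Sigma}K\,d\mu_{b_0}\le\pi\ell\,\big(\pi L+\eta\sup\Theta\big),\tag{14}$$
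where $\Theta(x)$ is the sum of $w$ over the preimages of $x\in\Sigma$.

To bound $\Theta$, let $r=\min\{1,\ell_0/2\}$. The open $h_0$-balls of radius $r$ about these preimages are disjoint hyperbolic discs, each of area at least $\pi r^2$. Since $|\nabla\log w|_{h_0}\le2$, on each ball $w$ is at least $e^{-2}$ times its value at the centre. Hence
$$e^{-2}\pi r^2\,\Theta(x)\le\int_{\hat\Sigma}w\,d\mu_{h_0}=\pi L .$$
Inserting this into (14) gives
$$\frac{\ell_0}\ell\le\frac L\ell\le1+\frac{e^2}{\pi r^2}\,\eta\le1+10(1+\ell_0^{-2})\,\eta .\qquad∎$$

## 7. Proof of Theorem 1

Put $\rho=\frac12e^{-a}R$. Since $h_0\le e^{2a}g_0$, we have $B^{g_0}_\rho(x)\subset B^{h_0}_{R/2}(x)$. By (2) and Proposition 3, the normal flow starting at $\Phi_0$ is smooth on $[0,\tau\rho^4]$. Here $\tau\rho^4=ce^{-4a}R^4$ with $c=\tau/16$. Lemma 4 turns this flow into a smooth solution of (1) on the same interval, with the same initial value.

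In positive genus, $h_t=\psi_t^*\bar g_t$ is isometric to $\bar g_t$, so $l_*(t)=\operatorname{sys}(\bar g_t)$. Since $g_0\le\lambda^2g_t$ and $d\mu_t\le\lambda^2d\mu_0$, the pair $(g_0,g_t)$ satisfies (13) with $K=\lambda^4$. By conformal invariance, so does the pair $(h_0,\bar g_t)$. Finally, (10) gives
$$\eta=\int(\lambda^4-1)\,d\mu_{h_0}\le e^{2a}\int(\lambda^4-1)\lambda^2\,d\mu_t\le e^{2a}G(t)\le Ce^{2a}\sqrt t .$$
Lemma 5 now yields (3). ∎

## References

[BS] S. Blatt and M. Schlierf, *A new localization approach for Willmore flows: Asymptotic analysis for the Dirichlet problem*, arXiv:2610.26602 (2026).

[H] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

[KS] E. Kuwert and R. Schätzle, *Gradient flow for the Willmore functional*, Comm. Anal. Geom. 10 (2002), 307–339.

[L] J. Langer, *A compactness theorem for surfaces with $L_p$-bounded second fundamental form*, Math. Ann. 270 (1985), 223–234.

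[PR] F. Palmurella and T. Rivière, *The parametric Willmore flow*, J. Reine Angew. Math. 811 (2024). We refer to the version arXiv:2308.03144.

[S] J. Streets, *The long time behavior of fourth-order curvature flows*, arXiv:1103.4136 (2011).

[T] A. J. Tromba, *Teichmüller Theory in Riemannian Geometry*, Birkhäuser, 1992.

[W] S. Wolpert, *The length spectra as moduli for compact Riemann surfaces*, Ann. of Math. 109 (1979), 323–351.
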